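\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Finitely dependent colorings of high-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05, 05C15; secondary 60G42, 60G60}
\keywords{Hard-core processes, random colorings, finitely dependent processes, hypercube}

\begin{document}

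\begin{abstract}
We determine, up to logarithmic factors, how many colors are needed for a $k$-dependent coloring of $\Z^d$ with identically distributed colors: the answer is $d/k$ for all $2\le k\le d$.
In particular, every stationary coloring with a bounded number of colors has dependence range at least linear in $d$.
We also show that the critical point of the $k$-dependent hard-core processes is $k/d$ up to logarithmic factors for $k\le d$, and that its distance from $1/2$ is of order $d/k$ for $k\ge d$.
The obstruction is a covariance inequality for arbitrary $k$-dependent processes on the hypercube, proved with a two-parameter martingale.
The colorings that give the upper bound are not stationary; for $k\le\sqrt d$ they can be made symmetric in the colors.
\end{abstract}

\maketitle

\section{Introduction and main results}

Can a local constraint be satisfied by a random configuration whose distant parts are exactly independent? Proper coloring is the basic test case. Holroyd and Liggett \cite{HL16} showed that $\Z$ has a stationary $1$-dependent $4$-coloring and a stationary $2$-dependent $3$-coloring, although no coloring is a block-factor of an independent and identically distributed (i.i.d.) family. Finitely dependent colorings have since been studied on other graphs \cite{A25,H23,LT23,T26}, in symbolic dynamics \cite{CT26}, and in distributed quantum computing \cite{A25,FLS26}. We begin with the terminology.

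\begin{definition}
Let $X=(X_v)_{v\in V}$ be a process on a graph $G=(V,E)$. We say that $X$ is
\begin{itemize}[itemsep=3pt]
\item {\bf $k$-dependent} if $(X_v)_{v\in A}$ and $(X_v)_{v\in B}$ are independent for all $A,B\subset V$ whose distance exceeds $k$;
\item a {\bf $q$-coloring} if it takes values in a set of $q$ colors and adjacent vertices almost surely get different colors;
\item a {\bf hard-core process} if it is $\{0,1\}$-valued and almost surely no two adjacent vertices both get the value $1$.
\end{itemize}
A coloring is {\bf symmetric} if permuting the colors does not change its law.
\end{definition}

For $k\ge1$, let $q_k(G)$ be the least $q$ for which $G$ has a $k$-dependent $q$-coloring with all the $X_v$ identically distributed. This assumption, used in \cite{HL16,LT23}, holds for every stationary coloring of $\Z^d$ and for every symmetric coloring. It excludes the deterministic checkerboard. Define the critical point
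\[
p_k(G):=\sup\{p:\ \mbox{some $k$-dependent hard-core process $J$ has } \P(J_v=1)=p \mbox{ for all } v\}.
\]
The indicator of a most likely color is a hard-core process, so
\begin{equation}\label{eq:hc}
q_k(G)\ge 1/p_k(G).
\end{equation}

The case $k=1$ is special, because the marginals of a $1$-dependent hard-core process determine its law. Consequently $p_1(G)$ can be read off from the independence polynomial \cite{SS05,Sh85}. In this way Holroyd and Liggett \cite{HL16} proved that $q_1(\Z^d)\ge (d+1)^{d+1}/d^d$, and Liggett and Tang \cite{LT23} computed $p_1$ for the star graphs. For $k\ge2$ the marginals no longer determine the law, and the method is unavailable.

On $\Z$ it is known exactly which pairs $(k,q)$ are possible. On $\Z^d$ with $d\ge2$, three colors never suffice for a stationary finitely dependent coloring \cite{HSW17}, while four do if $k=k(d)$ is large enough \cite{HL16}. Holroyd \cite{H23} made the $4$-coloring invariant under all isometries, with a range that grows faster than doubly exponentially in $d$. He noted that the optimal range is unknown for four colors and for every larger number. Tim\'ar \cite{T26} obtained range $2$ with $3^{d(2d+1)}$ colors. We know of no earlier lower bound, for any $k\ge2$, on the number of colors that grows with $d$.

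The purpose of this paper is to find the trade-off between $k$ and $q$ in all dimensions. Throughout, $c$ and $C$ are positive absolute constants, and logarithms are natural.

\begin{theorem}\label{thm:color}
Let $2\le k\le d$.
\begin{enumerate}[itemsep=3pt]
\item We have
\begin{equation}\label{eq:color}
c\,\frac{d/k}{\log^2(ed/k)}\ \le\ q_k(\Z^d)\ \le\ C\,\frac dk\,\log\frac{ed}{k}.
\end{equation}
Moreover, $q_k(\Z^d)\ge c\,d/(k^2\log(ed/k))$.
\item If $k\le\sqrt d$, then $\Z^d$ has a symmetric $k$-dependent coloring with at most $C(d/k)\log d$ colors.
\end{enumerate}
\end{theorem}

Thus $q_k(\Z^d)=d^{1-\alpha+o(1)}$ when $2\le k=d^{\alpha+o(1)}$ and $0\le\alpha\le1$. For each fixed $k$, the linear lower bound known for $k=1$ persists up to one logarithm. At the other extreme, $q_{k(d)}(\Z^d)$ stays bounded as $d\to\infty$ if and only if $k(d)/d$ stays away from $0$.

The lower bounds in Theorem \ref{thm:color} apply to all stationary colorings. The upper bounds do not settle the stationary problem, since the colorings that we construct use the parity of the vertices. For hard-core processes there is no such restriction.

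\begin{theorem}\label{thm:hard}
Let $d\ge1$.
\begin{enumerate}[itemsep=3pt]
\item For $1\le k\le d$,
\[
p_k(\Z^d)\le C\,\frac kd\,\log\frac{ed}k\cdot\min\Big\{k,\ \log\frac{ed}k\Big\}.
\]
\item For $k\ge d$, we have $p_k(\Z^d)\le \frac12-c\,d/k$.
\item For $k\ge2$ and $m=\lfloor k/2\rfloor$, there is an isometry-invariant $k$-dependent hard-core process on $\Z^d$ with marginals at least $m/(2(m+d))$.
\end{enumerate}
\end{theorem}

Table 1 displays the three regimes. Its first column is from \cite{HL16,SS05}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & $k=1$ & $2\le k\le d$ & $k\ge \max\{d,2\}$\\ \hline
lower bound & $c/d$ & $c\,k/d$ & $1/2-C\,d/k$\\ \hline
upper bound & $C/d$ & $C\,(k/d)\log^2(ed/k)$ & $1/2-c\,d/k$\\ \hline
\end{tabular}\\[5pt]
TABLE 1. Bounds on $p_k(\Z^d)$.
\end{center}

The obstruction also applies to finitary factors, which were the subject of \cite{HSW17}. The coding radius of such a factor is the least $r$ for which the i.i.d.\ input within distance $r$ of the origin determines the output there.

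\begin{corollary}\label{cor:range}
Let $X$ be a $q$-coloring of $\Z^d$, and let $k,r\ge1$ be integers.
\begin{enumerate}[itemsep=3pt]
\item If $X$ is stationary or symmetric, and is $k$-dependent, then $k\ge c\,d/(q\log^2q)$.
\item If $X$ is a finitary factor of an i.i.d.\ family whose coding radius $R$ satisfies $\P(R\le r)\ge1/2$, then $r\ge c\,d/(q\log^2q)$.
\end{enumerate}
\end{corollary}

All the negative statements come from one inequality. Let $\mathscr{H}^d$ be the graph $\{0,1\}^d\subset\Z^d$. It has $d2^{d-1}$ edges, and its graph distance agrees with that of $\Z^d$.

\begin{theorem}\label{thm:cov}
Let $d,k\ge1$ and $0<p\le1$. Set
\begin{equation}\label{eq:theta}
\ell:=\log\frac ep,\qquad \theta_k:=\frac kd\,p\,\ell\,\min\{k,\ell\}.
\end{equation}
If $(f_v)$ is a $k$-dependent $[0,1]$-valued process on $\mathscr{H}^d$ with $\E f_v\le p$ for all $v$, then
\begin{equation}\label{eq:cov}
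\frac1{d2^{d-1}}\sum_{\{u,v\}\ \mathrm{an\ edge}}|\Cov(f_u,f_v)|\ \le\ 3000\,\big(p\sqrt{\theta_k}+\theta_k\big).
\end{equation}
\end{theorem}

The right side of \eqref{eq:cov} is $o(p^2)$ once $p$ is much larger than $(k/d)\log^2(e/p)$. At such densities, neighboring sites are occupied together about as often as independent sites would be.

The closest earlier results assume an underlying i.i.d.\ family. Entropy inequalities bound the density of hard-core factors of i.i.d.\ on regular trees \cite{BGH19,RV17}. Cs\'oka, Harangi and Vir\'ag \cite[Theorem 5]{CHV20} used entropy and local expansion to bound the density of a hard-core block-factor on $\Z^d$ in terms of its radius. A stationary coloring is never a block-factor, so that theorem does not apply to it. Spectral bounds on correlations \cite{BSV15} do extend to finitely dependent processes on trees \cite{Ar26}, but they control covariances only on the scale $p$ of the variance, whereas we need the scale $p^2$. Our proof uses no representation of the process. It trades the two ends of an edge in turn for predictions made from farther away, which resembles round elimination in distributed computing \cite{B19}.

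\medskip
{\bf Organization of the paper.}
Section \ref{sc2} collects the martingale estimates that we need. Theorem \ref{thm:cov} is proved in Section \ref{sc3}. In Section \ref{sc4} we deduce the obstructions to colorings and hard-core processes, and Section \ref{sc5} contains the constructions. Section \ref{sc6} lists open problems.

\section{Background on bounded martingales}\label{sc2}

This section records two elementary lemmas. In both, $f$ is a random variable with values in $[0,1]$. Write $\varphi(x):=x\log x$, with $\varphi(0)=0$. The first lemma controls the change in a prediction of $f$ when information is added.

\begin{lemma}\label{lem:hell}
Let $\G\subset\G'$ be $\sigma$-fields, and put $b=\E[f\,|\,\G]$, $b'=\E[f\,|\,\G']$ and $\eta=\sqrt{b'}-\sqrt b$. Then
\begin{equation}\label{eq:ent}
\E\eta^2\le \E\varphi(b')-\E\varphi(b).
\end{equation}
If $\xi$ is $\G'$-measurable and $|\xi|\le1$, then
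\begin{equation}\label{eq:pair}
|\E[\xi(b'-b)]|\le 2\sqrt{\E[f\xi^2]\;\E\eta^2}+\E\eta^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $\log t\le t-1$ with $t=\sqrt{y/x}$ we get $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. Take $x=b'$ and $y=b$, and note that $b'=0$ almost surely on $\{b=0\}$. Since $\E b'=\E b$ and $\E[b'\log b]=\E\varphi(b)$, this gives \eqref{eq:ent}. For \eqref{eq:pair}, write $b'-b=2\sqrt{b'}\,\eta-\eta^2$, apply the Cauchy--Schwarz inequality to the first term, and use $\E[b'\xi^2]=\E[f\xi^2]$.
\end{proof}

The second lemma is a case of a classical moment inequality for square functions \cite{G73}.

\begin{lemma}\label{lem:square}
Let $Y_t=\E[f\,|\,\G_t]$ for a filtration $\G_0\subset\cdots\subset\G_{k+1}$, and suppose that $Y_0=\E f\le p$ and $Y_{k+1}=f$. Put $Q=\sum_{t=1}^{k+1}(Y_t-Y_{t-1})^2$ and $L=\min\{k+1,4\ell\}$, where $\ell=\log(e/p)$. Then
\[
\E Q\le p\qquad\mbox{and}\qquad \E(Q-L)_+\le p^2 .
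\]
\end{lemma}

\begin{proof}
We have $\E Q=\Var f\le p$. Write $D_t=Y_t-Y_{t-1}$. Because all the variables lie in $[0,1]$,
\[
\E\Big[\sum_{s\ge t}D_s^2\,\Big|\,\G_t\Big]=D_t^2+\Var(f\,|\,\G_t)\le\max\{Y_t,1-Y_t\}^2+Y_t(1-Y_t)\le1 .
\]
Now $Q^r\le r!\sum_{t_1\le\cdots\le t_r}D_{t_1}^2\cdots D_{t_r}^2$. Summing over $t_r,t_{r-1},\ldots,t_2$ in turn by means of the last display gives $\E Q^r\le r!\,p$. Hence $\E e^{Q/2}\le1+p\le2$. As $x_+\le e^{x/2}$, it follows that $\E(Q-4\ell)_+\le2e^{-2\ell}\le p^2$. Finally, $Q\le k+1$ always.
\end{proof}

\section{The covariance inequality on the hypercube}\label{sc3}

In this section we prove Theorem \ref{thm:cov}. Section \ref{sc31} gives an exact formula for the covariance across an edge, and Section \ref{sc32} averages it over the edges. The resulting bound involves a process of range $k+2$, and Section \ref{sc33} solves this recursion. We fix $d$ and $p$ throughout, and let $f$ be as in the theorem.

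\subsection{An identity for the covariance}\label{sc31}

Write $|\cdot|$ for the $\ell^1$ norm, $[d]=\{1,\ldots,d\}$, and $v^i$ for the neighbor of $v\in\mathscr{H}^d$ in direction $i$. For $K\subset[d]$ and $n\ge0$, define
\[
\F^K_n(v):=\sigma\big(f_w:\ |w-v|\ge n,\ \ w_j=v_j\mbox{ for all }j\notin K\big),\qquad f^K_n(v):=\E[f_v\,|\,\F^K_n(v)].
\]
So $f_n^K(v)$ predicts $f_v$ from the sites at distance at least $n$ in the subcube through $v$ spanned by $K$. The $\sigma$-fields decrease in $n$ and increase in $K$. The definition and $k$-dependence give
\begin{equation}\label{eq:ends}
f^K_0(v)=f_v,\qquad f^K_{k+1}(v)=\E f_v .
\end{equation}
Let $i\notin K$ and $u=v^i$. Every site $w$ of the subcube through $v$ spanned by $K$ satisfies $|w-u|=|w-v|+1$. Therefore
\begin{equation}\label{eq:incl}
\F^K_n(v)\subset\F^{K\cup\{i\}}_{n+1}(u)\subset\F^{K\cup\{i\}}_{n}(u),
\end{equation}
and the same holds with $u$ and $v$ exchanged. Introduce the increments in the two parameters:
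\[
\delta_n^K(v):=f^K_n(v)-f^K_{n+1}(v),\qquad \nabla_n^{K,i}(v):=f^{K\cup\{i\}}_n(v)-f^K_n(v).
\]

\begin{proposition}\label{prop:id}
For $i\notin K$ and $u=v^i$,
\begin{equation}\label{eq:id}
\Cov(f_u,f_v)=\sum_{n=1}^k\E\big[\delta^K_{n-1}(v)\,\nabla^{K,i}_n(u)\big]+\sum_{n=1}^k\E\big[\delta^K_n(u)\,\nabla^{K,i}_n(v)\big].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ends}, $\Cov(f_u,f_v)=\sum_{m,n=0}^k\E[\delta^K_m(u)\delta^K_n(v)]$. The terms with $m\le n$ add up to
\[
\sum_{n=0}^k\E\big[\delta^K_n(v)\,\big(f_u-f^K_{n+1}(u)\big)\big].
\]
By \eqref{eq:incl}, $\delta_n^K(v)$ is $\F^{K\cup\{i\}}_{n+1}(u)$-measurable, so we may replace $f_u$ here by $f^{K\cup\{i\}}_{n+1}(u)$. Since $\nabla^{K,i}_{k+1}(u)=0$, we obtain the first sum in \eqref{eq:id}. The terms with $m>n$ add up to
\[
\sum_{m=1}^k\E\big[\delta^K_m(u)\,\big(f_v-f^K_m(v)\big)\big].
\]
Here $\delta^K_m(u)$ is $\F^{K\cup\{i\}}_m(v)$-measurable, so we may replace $f_v$ by $f^{K\cup\{i\}}_m(v)$. This gives the second sum.
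\end{proof}

Each term of \eqref{eq:id} has one increment in $n$ and one in $K$. We will sum the squares of the former over the distances, and those of the latter over the directions. Put
\[
Q^K(v):=\sum_{n=0}^k\delta^K_n(v)^2,\qquad R^{K,i}(v):=\sum_{n=1}^k\E\Big(\sqrt{f_n^{K\cup\{i\}}(v)}-\sqrt{f_n^K(v)}\Big)^2 .
\]
The first quantity is random and the second is a number. By \eqref{eq:incl}, the estimate \eqref{eq:pair} applies to every term of \eqref{eq:id}. The Cauchy--Schwarz inequality in $n$ then gives
\begin{equation}\label{eq:edge}
\begin{split}
|\Cov(f_u,f_v)|\le{}&2\sqrt{\E[f_uQ^K(v)]\,R^{K,i}(u)}+R^{K,i}(u)\\
&+2\sqrt{\E[f_vQ^K(u)]\,R^{K,i}(v)}+R^{K,i}(v).
\end{split}
\end{equation}

\subsection{Averaging over the edges}\label{sc32}

Let $d_0=\lceil d/2\rceil$. Choose, independently and uniformly, a vertex $v$, an ordering $\pi_1,\ldots,\pi_d$ of $[d]$, and an index $j\in\{0,\ldots,d_0-1\}$. Set $K=\{\pi_1,\ldots,\pi_j\}$ and $i=\pi_{j+1}$. We write $\langle\cdot\rangle$ for the average over these choices. The edge $\{v,v^i\}$ is uniform, and $(v^i,K,i)$ has the same law as $(v,K,i)$.

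Let $\Gamma(f)$ denote the left side of \eqref{eq:cov}. Averaging \eqref{eq:edge} and using the Cauchy--Schwarz inequality once more, we find
\begin{equation}\label{eq:avg}
\Gamma(f)\le4\sqrt{WR}+2R,\qquad\mbox{where } W:=\big\langle\E[f_{v^i}Q^K(v)]\big\rangle,\quad R:=\big\langle R^{K,i}(v)\big\rangle .
\end{equation}

The bound on $R$ is an instance of the familiar chain rule argument: a random additional observation reveals little on average (see, e.g., \cite{RT12}).

\begin{lemma}\label{lem:R}
We have $R\le 2kp\ell/d$.
\end{lemma}

\begin{proof}
Fix $v$, $\pi$ and $n$, and put $\mu=\E f_v$ and $b_j=f_n^{\{\pi_1,\ldots,\pi_j\}}(v)$. By \eqref{eq:ent},
\[
\sum_{j=0}^{d_0-1}\E\big(\sqrt{b_{j+1}}-\sqrt{b_j}\big)^2\le\E\varphi(b_{d_0})-\E\varphi(b_0)\le-\varphi(\mu)\le p\ell .
\]
The second inequality uses $\varphi\le0$ on $[0,1]$ and Jensen's inequality. The third uses that $x\log(e/x)$ increases on $[0,1]$. Now divide by $d_0$ and sum over $n\in\{1,\ldots,k\}$.
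\end{proof}

If $Q^K(v)$ were independent of $f_{v^i}$, then $W$ would be at most $p^2$. There is no such independence. However, $W$ is itself a product moment across an edge, so it can be compared with the largest such moment. For a process $h$ on $\mathscr{H}^d$, let $T(h)$ be the average of $\E[h_uh_v]$ over the edges $\{u,v\}$. Define
\[
M_k:=\sup\{T(h):\ h\mbox{ is $k$-dependent and $[0,1]$-valued, and }\E h_v\le p\mbox{ for all }v\}.
\]
The constant process $h\equiv p$ shows that $p^2\le M_k\le1$.

\begin{lemma}\label{lem:W}
We have $W\le10\min\{k,\ell\}\,M_{k+2}$.
\end{lemma}

\begin{proof}
Let $A_v=d^{-1}\sum_{i=1}^df_{v^i}\in[0,1]$. Given $v$ and $K$, the direction $i$ is uniform on $[d]\setminus K$, a set with more than $d/2$ elements. Hence
\[
W\le2\big\langle\E[Q^K(v)A_v]\big\rangle .
\]
Lemma \ref{lem:square} applies to $Q^K(v)$, with $\G_t=\F^K_{k+1-t}(v)$. Take $L$ from that lemma and set $Z=\min\{Q^K(v)/L,1\}$. Then $\E Z\le p$ and $Q^K(v)=LZ+(Q^K(v)-L)_+$, so that
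\begin{equation}\label{eq:QA}
\E[Q^K(v)A_v]\le L\,\E[ZA_v]+p^2 .
\end{equation}

The variable $Z$ is not local, and we replace it by one that is. Choose numbers $s_v,\lambda_v\in[0,1]$ such that
\[
g_v:=1_{\{A_v>s_v\}}+\lambda_v1_{\{A_v=s_v\}}
\]
has mean exactly $p$. Since $(g_v-Z)(A_v-s_v)\ge0$, we have $\E[(g_v-Z)A_v]\ge s_v\E(g_v-Z)\ge0$. Thus $\E[ZA_v]\le\E[g_vA_v]$.

Let $h$ be equal to $g$ on the even vertices and to $f$ on the odd vertices. Define $h'$ in the same way with the parities exchanged. The value of either process at $v$ is a function of $(f_w:|w-v|\le1)$. So $h$ and $h'$ are $(k+2)$-dependent, and their means are at most $p$. Every edge joins an even vertex to an odd one, and therefore
\[
\big\langle\E[g_vA_v]\big\rangle=\tfrac12\big(T(h)+T(h')\big)\le M_{k+2}.
\]
With \eqref{eq:QA} this gives $W\le2(L+1)M_{k+2}$. Finally, $L+1\le5\min\{k,\ell\}$ because $k,\ell\ge1$.
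\end{proof}

\subsection{Solving the recursion}\label{sc33}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Inserting Lemmas \ref{lem:R} and \ref{lem:W} into \eqref{eq:avg}, and using $4\sqrt{20}<18$, yields
\begin{equation}\label{eq:rec}
\Gamma(f)\le18\sqrt{\theta_kM_{k+2}}+4\theta_k .
\end{equation}
This holds for every $k\ge1$ and every process $f$ in the definition of $M_k$. As $T(f)\le p^2+\Gamma(f)$, we obtain
\[
M_k\le p^2+18\sqrt{\theta_kM_{k+2}}+4\theta_k\qquad\mbox{for all }k\ge1.
\]
Let $x=\sup_{k\ge1}M_k/(p^2+\theta_k)$, which is at most $p^{-2}$. By \eqref{eq:theta} we have $\theta_{k+2}\le9\theta_k$, so $M_{k+2}\le9x(p^2+\theta_k)$. Hence $M_k\le(4+54\sqrt x)(p^2+\theta_k)$ for every $k$. This says that $x\le4+54\sqrt x$, and so $\sqrt x\le55$. Returning to \eqref{eq:rec}, we conclude that
\[
\Gamma(f)\le2970\sqrt{\theta_k(p^2+\theta_k)}+4\theta_k\le3000\big(p\sqrt{\theta_k}+\theta_k\big).\qedhere
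\]
\end{proof}

\section{No $k$-dependent coloring of $\Z^d$ with few colors}\label{sc4}

In this section we prove parts (1) and (2) of Theorem \ref{thm:hard}, the lower bounds in Theorem \ref{thm:color}, and Corollary \ref{cor:range}. Let $J$ be a $k$-dependent hard-core process on $\Z^d$ with marginals $p>0$.

\begin{proof}[Proof of Theorem \ref{thm:hard}(1)]
Restrict $J$ to $\mathscr{H}^d$. Every edge has covariance $-p^2$, so Theorem \ref{thm:cov} gives $p^2\le3000(p\sqrt{\theta_k}+\theta_k)$. This is impossible if $\theta_k<10^{-8}p^2$. Hence, for all $k,d\ge1$,
\begin{equation}\label{eq:pbound}
p\le10^8\,\frac kd\,\log\frac ep\cdot\min\Big\{k,\ \log\frac ep\Big\}.
\end{equation}
Now let $k\le d$. If $p\ge k/d$, then $\log(e/p)\le\log(ed/k)$ and the claim follows. If $p<k/d$, it holds trivially.
\end{proof}

The lower bounds in Theorem \ref{thm:color} follow at once from \eqref{eq:hc}.

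\begin{proof}[Proof of Corollary \ref{cor:range}]
The function $p/\log^2(e/p)$ increases on $(0,1]$. For (1), apply \eqref{eq:pbound} to the indicator of a color of probability at least $1/q$. For (2), let $R_v$ be the coding radius at $v$, and choose a color $a$ with $\P(R_0\le r,\,X_0=a)\ge1/(2q)$. The event $\{R_v\le r,\,X_v=a\}$ is determined by the input within distance $r$ of $v$. The indicators of these events thus form a $2r$-dependent hard-core process, and \eqref{eq:pbound} applies again.
\end{proof}

For large $k$ we apply Theorem \ref{thm:cov} on a dilated cube.

\begin{proof}[Proof of Theorem \ref{thm:hard}(2)]
Let $\varepsilon=1-2p$, which is the probability that both ends of a given edge are vacant. We must show that $\varepsilon\ge cd/k$. As $k\ge d$, we may assume that $\varepsilon\le1/32$.

Let $L$ be an odd positive integer with $L\varepsilon\le1/32$, and let $e_i$ be a standard basis vector. If $J_v=J_{v+Le_i}=1$, then the values of $J$ cannot alternate along the segment between these sites. So one of its $L$ edges has both ends vacant, and
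\[
\Cov(J_v,J_{v+Le_i})\le L\varepsilon-p^2<-\tfrac18 .
\]
In particular $L\le k$, and we may take $L$ to be the largest odd integer with $L\varepsilon\le1/32$. The process $f_w=J_{Lw}$, $w\in\mathscr{H}^d$, is $k'$-dependent with $k'=\lfloor k/L\rfloor\ge1$. Apply Theorem \ref{thm:cov} to $f$, with $1$ as the bound on the means. We get $1/8\le3000(\sqrt{k'/d}+k'/d)$, whence $k'\ge10^{-9}d$ and $L\le10^9k/d$. By maximality,
\[
\varepsilon>\frac1{32(L+2)}\ge\frac1{96L}\ge\frac{10^{-9}}{96}\cdot\frac dk.\qedhere
\]
\end{proof}

\section{Construction of $k$-dependent colorings of $\Z^d$}\label{sc5}

This section proves Theorem \ref{thm:hard}(3) and the upper bounds in Theorem \ref{thm:color}. Each vertex will follow the nearby site of smallest random label, a standard device for decomposing metric spaces \cite{CKR05,LS93}. We repeatedly use the following observation. If each $X_v$ is a function of independent variables attached to the sites within distance $m$ of $v$, then $X$ is $2m$-dependent.

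\subsection{Hard-core processes}\label{sc51}

Let $B_r=\{x\in\Z^d:|x|\le r\}$. Let $N_r$ be the number of $x\in B_r$ with $|x|\equiv r\pmod2$, and put $N_{-1}=0$. Then $|B_r|=N_r+N_{r-1}$.

\begin{lemma}\label{lem:balls}
For $r\ge0$, both $N_{r+1}/N_r$ and $|B_{r+1}|/|B_r|$ are at most $1+2d/(r+1)$.
\end{lemma}

\begin{proof}
The generating function of $(N_r)$ is
\[
N(z)=\frac1{1-z^2}\Big(\frac{1+z}{1-z}\Big)^d,\qquad\mbox{which satisfies}\quad(1-z^2)N'(z)=(2d+2z)N(z).
\]
Comparing coefficients gives $N_{r+1}=N_{r-1}+2dN_r/(r+1)$. Translation by a unit vector shows that $N_{r-1}\le N_r$, and the first bound follows. The second follows from $|B_{r+1}|-|B_r|=2dN_r/(r+1)$.
\end{proof}

Give the sites i.i.d.\ labels, uniform on $[0,1]$, and let $c_r(v)$ be the site of smallest label in $v+B_r$. It is uniformly distributed on that ball. If $u$ and $v$ are neighbors, then
\begin{equation}\label{eq:same}
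|c_r(u)-u|\le r-1\ \mbox{ and }\ |c_r(v)-v|\le r-1\quad\Longrightarrow\quad c_r(u)=c_r(v),
\end{equation}
because each of the two minimizers then lies in both balls.

\begin{proof}[Proof of Theorem \ref{thm:hard}(3)]
Let $J_v=1$ if $|c_m(v)-v|\equiv m-1\pmod2$, and $J_v=0$ otherwise. This process is isometry-invariant and $2m$-dependent. If $J_u=J_v=1$ for neighbors $u$ and $v$, then \eqref{eq:same} shows that they have the same minimizer. But their distances to it have opposite parities, a contradiction. So $J$ is hard-core, and by Lemma \ref{lem:balls},
\[
\P(J_v=1)=\frac{N_{m-1}}{N_{m-1}+N_m}\ge\frac1{2+2d/m}=\frac m{2(m+d)}.\qedhere
\]
\end{proof}

\begin{remark}
Take independent copies $J^1,J^2,\ldots$ of $J$, and color $v$ with the least $t$ such that $J^t_v=1$. This proper coloring has infinitely many colors, but it is isometry-invariant and $k$-dependent, and its colors are geometric with mean at most $2+2d/m$. Conversely, each color of a stationary $k$-dependent coloring by positive integers has probability at most $p_k(\Z^d)$, so the mean color is at least $1/(2p_k(\Z^d))$. For $2\le k\le d$, the least possible mean color of a stationary coloring is therefore $d/k$ up to a factor $C\log^2(ed/k)$.
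\end{remark}

\subsection{Symmetric colorings}\label{sc52}

We reduce the construction to a deterministic problem about sparse partitions; see \cite{F20} for this notion in general metric spaces.

\begin{lemma}\label{lem:gamma}
Let $\gamma$ map the even vertices of $\Z^d$ into $\Z^d$, with $|\gamma(u)-u|\le r$ for all $u$. Suppose that $\gamma$ takes at most $D$ values on the neighbors of each odd vertex. Then $\Z^d$ has a symmetric $(2r+2)$-dependent $(D+1)$-coloring.
\end{lemma}

\begin{proof}
Let $(\xi_w)_{w\in\Z^d}$ be i.i.d.\ and uniform on the $D+1$ colors. Give each even vertex $u$ the color $\xi_{\gamma(u)}$. Then let each odd vertex choose, independently and uniformly, a color that none of its neighbors has. Such a color exists, and the rule treats all colors alike. The color of $v$ uses only the randomness within distance $r+1$ of $v$.
\end{proof}

Taking $\gamma$ to be the identity gives a symmetric $2$-dependent $(2d+1)$-coloring. This proves both upper bounds in Theorem \ref{thm:color} for $2\le k\le5$.

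\begin{proof}[Proof of Theorem \ref{thm:color}(2) for $k\ge6$]
Put $s=\lfloor k/2\rfloor$, $r=s-1$ and $a=\lceil d/s\rceil$, so that $s^2\le d$. Let $\Sigma_j$ be the set of vectors in $\{-1,0,1\}^d$ with exactly $j$ nonzero entries. Use random labels as above, and let $\gamma(u)$ be the site of smallest label in $u+\Sigma_r$.

Fix an odd vertex $v$, and let $U$ be the union of the sets $u+\Sigma_r$ over its neighbors $u$. Then $U-v$ consists of $\Sigma_s$, $\Sigma_{r-1}$, and $r|\Sigma_r|$ vectors having one entry $\pm2$. We have $|\Sigma_r|/|\Sigma_s|=s/(2(d-r))\le s/d$ and $|\Sigma_{r-1}|\le|\Sigma_s|$. It follows that $|U|\le3|\Sigma_s|$.

Let $A$ be a set of $a$ neighbors of $v$, and let $z$ be uniform on $\Sigma_s$. For $u=v\pm e_i$, the point $v+z$ belongs to $u+\Sigma_r$ exactly when $z_i=\pm1$, with the same sign. Each of these events has probability $s/(2d)$, and any two of them occur together with probability at most $(s/(2d))^2$. Let $\mu=as/(2d)\in[1/2,1]$. By Bonferroni's inequality, the event occurs for some $u\in A$ with probability at least $\mu-\mu^2/2\ge3/8$. So the sets $u+\Sigma_r$, $u\in A$, cover at least one eighth of $U$.

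Let $t=\lceil8(a+2s+1)\log(2d+1)\rceil$, and mark the $t$ sites of $U$ with the smallest labels (all of $U$ if $|U|<t$). Call $v$ bad if at least $a$ of its neighbors $u$ have no marked site in $u+\Sigma_r$. Then
\[
\P(v\mbox{ is bad})\le(2d)^a(7/8)^t\le(2d+1)^{-2s-1}.
\]
If $u+\Sigma_r$ contains a marked site, then $\gamma(u)$ is marked. So if $v$ is not bad, then $\gamma$ takes at most $t+a$ values on its neighbors.

The event that $v$ is bad depends only on the labels in $v+B_s$. It is thus independent of the family of such events at vertices outside $v+B_{2s}$, and $|B_{2s}|\le(2d+1)^{2s}$. The Lov\'asz local lemma \cite{AS16} states that finitely many events of probability at most $\rho$, each independent of the family of all but at most $\Delta$ of the others, can be avoided simultaneously if $e\rho(\Delta+1)\le1$. This condition holds here. Each $\gamma(u)$ has finitely many possible values, so by compactness there is a deterministic $\gamma$ that satisfies the hypothesis of Lemma \ref{lem:gamma} with $D=t+a$. Since $2r+2\le k$ and $s\le d/s$, the resulting coloring is $k$-dependent and has at most $C(d/k)\log d$ colors.
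\end{proof}

\subsection{Colorings with identical marginals}\label{sc53}

For larger $k$ we cover most vertices by hard-core processes and color the rest by parity. The parity colors then have different frequencies at even and odd vertices. We cancel the difference by using them with the opposite parity elsewhere.

\begin{proof}[Proof of the upper bound in \eqref{eq:color} for $k\ge6$]
Let $m=\lfloor k/2\rfloor\ge3$. From one family of labels define the random sets
\[
I:=\{v:\ |c_{m-1}(v)-v|\le m-2\},\qquad S:=\{v:\ |c_m(v)-v|\le m-3\}.
\]
If $v\in S$ and $|u-v|\le1$, then $c_m(v)\in u+B_{m-2}$ and $u+B_{m-1}\subset v+B_m$. Hence $c_{m-1}(u)=c_m(v)$ and $u\in I$. So $I$ contains $S$ and all neighbors of $S$. By Lemma \ref{lem:balls} and the inequality $m-2\ge k/7$,
\[
\sigma:=\P(v\in S)=\frac{|B_{m-3}|}{|B_m|}\ge\Big(1+\frac{2d}{m-2}\Big)^{-3}\ge\Big(\frac{15d}k\Big)^{-3}.
\]
Let $t=\lceil27(d/k)\log(15d/k)\rceil$, and take $t$ further independent copies $J^1,\ldots,J^t$ of the process in Section \ref{sc51}. Their marginals are at least $k/(9d)$. The set
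\[
F:=\{v\notin I:\ J_v^1=\cdots=J^t_v=0\}
\]
therefore satisfies $\varepsilon:=\P(v\in F)\le e^{-tk/(9d)}\le\sigma$. Form $S'\subset S$ by keeping each vertex independently with probability $\varepsilon/\sigma$.

Write $\chi(v)\in\{0,1\}$ for the parity of $|v|$. With the $t+4$ colors $0,1,\alpha_0,\alpha_1,\beta_1,\ldots,\beta_t$, define
\[
X_v=\begin{cases}
1-\chi(v)&\mbox{if }v\in S',\\
\alpha_{\chi(c_{m-1}(v)-v)}&\mbox{if }v\in I\setminus S',\\
\beta_{\min\{j:\,J^j_v=1\}}&\mbox{if }v\notin I\cup F,\\
\chi(v)&\mbox{if }v\in F.
\end{cases}
\]
Neighbors cannot share a color $\alpha_j$, by \eqref{eq:same}. They cannot share a color $\beta_j$, since $J^j$ is hard-core. To share the color $0$ or $1$, one of them would have to be in $S'$ and the other in $F$, whereas all neighbors of $S$ are in $I$. Thus $X$ is a coloring.

Each of the colors $0$ and $1$ has probability $\varepsilon$ at every vertex, because $\P(v\in S')=\P(v\in F)=\varepsilon$. The other colors are assigned by translation-invariant rules. So the $X_v$ are identically distributed. Finally, $X_v$ uses only the randomness within distance $m$ of $v$, and hence $X$ is $k$-dependent.
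\end{proof}

\section{Open problems}\label{sc6}

The results above leave the following questions.

\begin{enumerate}[itemsep=3pt]
\item Can the upper bound in \eqref{eq:color} be attained, up to logarithmic factors, by stationary colorings for all $k\le d$? In particular, does $\Z^d$ have a stationary $4$-coloring of range $O(d)$? By Corollary \ref{cor:range}, a range of smaller order is impossible.
\item Does Theorem \ref{thm:color}(2) remain true for $\sqrt d<k\le d$?
\item Is $p_k(\Z^d)$ of exact order $k/d$ when $\log d\le k\le d$? Our upper bound loses one logarithm in Lemma \ref{lem:R} and another in Lemma \ref{lem:W}.
\item Is the ratio between the two sides of \eqref{eq:hc} bounded on $\Z^d$, uniformly in $k$ and $d$?
\end{enumerate}

\end{document}
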